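\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf Spectral equivalence of integrated Gaussian\\ random functions: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In every dimension $d\ge2$ we find all spectral equivalences between multiply integrated pinned Brownian sheets and centered multiply integrated Brownian sheets, for arbitrary sequences of left and right integrations. Necessity is proved by reducing the Fredholm determinant modulo primes. We show that this rigidity fails without pinning. We also determine all equivalences between conditional and detrended $n$-times integrated Wiener processes.
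\end{abstract}

\section{Introduction}

Two zero mean Gaussian random functions are called {\it spectrally equivalent}, ${\bf X}\sim{\bf Y}$, if their covariance operators have the same non-zero eigenvalues, counted with multiplicities. Since $\mathbb E\exp(-\frac s2\|{\bf X}\|^2)=\det({\bf I}+s{\bf K}_{\bf X})^{-1/2}$, this happens exactly when their $L_2$-norms are equal in law. Such identities are used in goodness-of-fit testing and in the study of small deviations, see the survey \cite{NP}.

The model example relates the Brownian bridge to the centered Wiener process \cite{DY}. Its version for once integrated processes is due to Beghin, Nikitin and Orsingher \cite{BNO}, and its bivariate version to Peccati and Yor \cite{PY}, see also \cite{DPY}. Nazarov and Nikitin \cite{NN} derived these results from the isospectrality of the operators $AB$ and $BA$, and extended them to all dimensions.

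Let ${\bf W}$ be the Brownian sheet on $[0,1]^d$ and ${\bf B}({\bf x})={\bf W}({\bf x})-{\bf W}({\bf 1})\prod x_k$ the pinned sheet. For a word $\beta=\beta_1\dots\beta_n$ in the letters $0,1$, let ${\bf X}^{[\beta]}$ be the result of $n$ successive integrations of ${\bf X}$ in all variables, the $j$-th one from the left if $\beta_j=0$ and from the right if $\beta_j=1$. A bar denotes subtraction of the integral over the cube. By \cite[Theorems 3.3, 4.1 and Remark 4.2]{NN},
\begin{equation}\label{main}
{\bf B}^{[\beta]}\sim\overline{{\bf W}^{[\gamma]}}
\end{equation}
holds when $\beta=\gamma$ is the word $1$ or a word $0^n$, $n\ge0$.

All these results are sufficient conditions, and we are not aware of any converse to them. Our main result, Theorem \ref{ThMain}, states that {\it for $d\ge2$ the relation \eqref{main} holds if and only if $\gamma=\beta^*$}, where
\begin{equation}\label{dual}
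\beta^*_j=\beta_{n-j}+\beta_n \pmod 2,\qquad j=1,\dots,n,\qquad \beta_0:=0 .
\end{equation}
Sufficiency follows by the method of \cite{NN}. The substance is necessity: one spectrum determines the whole sequence of integrations. The theorem also covers partial pinning and partial centering, and for these it holds in dimension one as well. For the fully pinned process in dimension one we obtain the answer only when $n+1$ is a power of two.

The eigenvalues in question are not known explicitly, and our argument is arithmetic. The coefficients of the Fredholm determinant count permutations with prescribed descents, and we study them modulo primes. Integral operators were used to count permutations in \cite{EKP}. Congruences for descent numbers derived from the formulas of MacMahon and Lucas can be found in \cite{CEPR}, \cite{Hu}. Here such congruences are used to solve an inverse spectral problem.

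We prove two further results. First, without pinning there are equivalences between integrated sheets which cannot be obtained by cyclic permutation of factors and reflection. Second, we treat the conditional integrated Wiener processes of Lachal \cite{La}. Theorem 5.1 of \cite{NN} handles one of these $2^{n+1}$ processes, and the concluding remarks there ask about the others. We show that each of them, and more generally the process with any linear terminal conditions, is equivalent to exactly one process detrended by a space of polynomials of degree at most $n$.

\medskip

Section 2 contains preliminaries and Section 3 the main theorem. The remaining one-dimensional case is discussed in Section 4, fields without pinning in Section 5, and conditional processes in Section 6. As in \cite{NN}, bold letters refer to the cube. For an operator $A$ in $L_2([0,1])$, ${\bf A}$ is its $d$-th tensor power.

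\section{Some analytic and arithmetic preliminaries}

We use the following standard fact.

\begin{prop}\label{AB}
If $A$ is compact and $B$ is bounded, then $AB$ and $BA$ have the same non-zero eigenvalues with the same multiplicities.
\end{prop}

In the real space $L_2([0,1])$ put
$$
(Tu)(x)=\int\limits_0^xu(t)\,dt,\qquad Pu=\int\limits_0^1u(t)\,dt,\qquad (Su)(x)=u(1-x),
$$
and $T_0=T$, $T_1=T^*$. Then $ST_\epsilon S=T_{1-\epsilon}$, $SP=PS=P$, and
\begin{equation}\label{TP}
(-1)^\epsilon T_\epsilon=T-\epsilon P,\qquad \langle T^{r-1}1,1\rangle=1/r!\,.
\end{equation}
For a word $\beta$ of length $n\ge0$ we set
$$
N=n+1,\qquad L=2N,\qquad V_\beta=T_{\beta_n}\cdots T_{\beta_1}T_0,\qquad K_\beta=V_\beta^*V_\beta .
$$
For real $a$ consider the fields
$$
{\bf B}_{\beta,a}=\Big({\bf W}({\bf x})-a{\bf W}({\bf 1})\prod_{k=1}^dx_k\Big)^{[\beta]},\qquad
{\bf W}_{\beta,a}={\bf W}^{[\beta]}-a\int\limits_{[0,1]^d}{\bf W}^{[\beta]}({\bf y})\,d{\bf y}.
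$$
They are the images of white noise under ${\bf V}_\beta({\bf I}-a{\bf P})$ and $({\bf I}-a{\bf P}){\bf V}_\beta$. The value $a=1$ gives the fields in \eqref{main}.

The map \eqref{dual} reverses the sequence of differences $\beta_j-\beta_{j-1}\pmod2$, $j=1,\dots,n$. Hence it is an involution with $2^{\lceil n/2\rceil}$ fixed points.

\begin{lemma}\label{LeDual}
Let $\kappa=2a-a^2$. The fields ${\bf B}_{\beta,a}$ and ${\bf W}_{\beta^*,a}$ both have the non-zero spectrum of ${\bf K}_\beta({\bf I}-\kappa{\bf P})$. For given $d$, this spectrum determines $n$.
\end{lemma}

\begin{proof}
We have $({\bf I}-a{\bf P})^2={\bf I}-\kappa{\bf P}$. By Proposition \ref{AB}, the two spectra are those of ${\bf K}_\beta({\bf I}-\kappa{\bf P})$ and ${\bf V}_\gamma{\bf V}_\gamma^*({\bf I}-\kappa{\bf P})$, where $\gamma=\beta^*$. By \eqref{dual}, $V_\gamma^*$ equals $V_\beta$ if $\gamma_n=1$ and $SV_\beta S$ if $\gamma_n=0$. Since ${\bf S}$ commutes with ${\bf P}$, the first claim follows.

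By \eqref{TP}, $V_\beta$ differs by a finite rank operator from $\pm\big((I-P)T(I-P)\big)^N$. The latter is normal, with non-zero eigenvalues $\pm(2\pi ik)^{-N}$, $k\ne0$. So $\tr{\bf K}_\beta^s=(\tr K_\beta^s)^d$ is finite if and only if $s>1/L$. Finite rank perturbations do not change this exponent.
\end{proof}

For a word $w=w_1\dots w_{r-1}$ define
$$
A(w)=(-1)^{w_1+\dots+w_{r-1}}\,r!\,\langle T_{w_{r-1}}\cdots T_{w_1}1,1\rangle .
$$
The scalar product is the volume of the set of $x\in[0,1]^r$ such that $x_j<x_{j+1}$ when $w_j=0$ and $x_j>x_{j+1}$ when $w_j=1$. So $|A(w)|$ is the number of permutations with descent pattern $w$, and in particular $A(w)\ne0$. Taking adjoints and conjugating by $S$, we see that
\begin{equation}\label{sym}
A(w_{r-1}\dots w_1)=A(w),\qquad A(\bar w)=(-1)^{r-1}A(w),\quad\text{where }\bar w_j=1-w_j .
\end{equation}
Expanding the product by means of \eqref{TP} gives MacMahon's formula
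\begin{equation}\label{Mac}
A(w)=\sum_{s\ge1}(-1)^{s-1}\sum_{0=j_0<\dots<j_s=r}\binom{r}{j_1-j_0,\dots,j_s-j_{s-1}}w_{j_1}\cdots w_{j_{s-1}} .
\end{equation}

We also need the multinomial form of Lucas' theorem, see, e.g., \cite{Hu}.

\begin{prop}\label{Lucas}
Let $p$ be a prime and $r=r_1+\dots+r_s$. If a carry occurs when this sum is computed in base $p$, then $p$ divides $\binom r{r_1,\dots,r_s}$. Otherwise this coefficient is congruent modulo $p$ to the product of the multinomial coefficients formed by the respective digits.
\end{prop}

In particular, $\binom{pr}{r_1,\dots,r_s}\equiv0$ unless $p$ divides every $r_i$, and $\binom{pr}{pr_1,\dots,pr_s}\equiv\binom r{r_1,\dots,r_s}$.

\section{Integrated fields}

We encode $\beta$ by the $L$-periodic function $\chi:\mathbb Z\to\{0,1\}$ such that
\begin{equation}\label{chi}
\chi(j)=\beta_{j-1}\quad(1\le j\le N),\qquad \chi(1-j)=1-\chi(j)\quad(j\in\mathbb Z).
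\end{equation}
Thus $\chi(1)=0$ and $K_\beta^k=T_{\chi(kL)}\cdots T_{\chi(1)}$. Put $A_r=A(\chi(1)\dots\chi(r-1))$. Then
\begin{equation}\label{mom}
A_{kL+1}=(-1)^{kN}(kL+1)!\,\langle K_\beta^k1,1\rangle .
\end{equation}
Objects attached to a second word $\beta'$ are marked by a prime.

\begin{lemma}\label{LeWord}
If $\beta$ and $\beta'$ have the same length and $A_r=A_r'$ for all $r\equiv1\pmod L$, then $\beta=\beta'$.
\end{lemma}

\begin{proof}
Fix $q\ge1$. Take a prime $p>q+1$ with $p\equiv-1\pmod L$, and let $r=(q+1)+qp$. Then $r\equiv1\pmod L$ and $\chi(x+yp)=\chi(x-y)$. By \eqref{Mac} and Proposition \ref{Lucas}, $A_r\equiv c_q\pmod p$, where
$$
c_q=\sum(-1)^{s-1}\,\frac{(q+1)!\,q!}{\prod_{i=1}^s(x_i-x_{i-1})!\,(y_i-y_{i-1})!}\,\prod_{i=1}^{s-1}\chi(x_i-y_i).
$$
The sum runs over all chains of distinct lattice points $(x_i,y_i)$, $0\le i\le s$, which go from $(0,0)$ to $(q+1,q)$ and are non-decreasing in both coordinates. The integer $c_q$ does not depend on $p$. By Dirichlet's theorem there are infinitely many admissible $p$, so $c_q=c_q'$.

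No chain contains both corners $(q+1,0)$ and $(0,q)$. At every other point $1-q\le x-y\le q$. So by \eqref{chi} the total contribution $\rho_q$ of the chains avoiding these corners depends only on $\chi(1),\dots,\chi(q)$.

A chain through a corner splits into a horizontal and a vertical part. By \eqref{Mac}, the chains through $(q+1,0)$ contribute $\theta_q\chi(q+1)$, where
$$
\theta_q=-A\big(\chi(1)\dots\chi(q)\big)\,A\big(\chi(q)\dots\chi(2)\big)\ne0 .
$$
The chains through $(0,q)$ contribute
$$
-A\big(\chi(-1)\dots\chi(1-q)\big)\,A\big(\chi(1-q)\dots\chi(0)\big)\,\chi(-q).
$$
These two words are the complements of $\chi(2)\dots\chi(q)$ and $\chi(q)\dots\chi(1)$, and their total length $2q-1$ is odd. By \eqref{sym} the last expression equals $-\theta_q\chi(-q)$. Therefore
$$
c_q=\rho_q+\theta_q\big(2\chi(q+1)-1\big).
$$
So $c_q$ and $\chi(1),\dots,\chi(q)$ determine $\chi(q+1)$. Since $\chi(1)=\chi'(1)=0$, induction gives $\chi=\chi'$.
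\end{proof}

It remains to extract the numbers $A_r$ from the spectrum. Put $\lambda=(-1)^{Nd}z^L$ and introduce the formal series
$$
D(z)=\det({\bf I}-\lambda{\bf K}_\beta),\qquad
M(z)=z\sum_{k\ge0}\lambda^k\langle{\bf K}_\beta^k1,1\rangle=\sum_{r\equiv1\ ({\rm mod}\ L)}A_r^d\,\frac{z^r}{(r!)^d}.
$$
As ${\bf P}$ has rank one,
\begin{equation}\label{det}
z\det\big({\bf I}-\lambda{\bf K}_\beta({\bf I}-\kappa{\bf P})\big)=D(z)\,\big((1-\kappa)z+\kappa M(z)\big).
\end{equation}
Only this product is given by the spectrum. The next lemma will allow us to separate its factors.

For a prime $p$, let ${\cal H}_p$ be the ring of series $f=\sum f_rz^r/(r!)^d$ whose coefficients $f_r$ are rational with denominators prime to $p$. Congruences in ${\cal H}_p$ refer to these coefficients. Define
$$
\Phi f=\sum_{r\ge0}f_{pr}\,\frac{z^r}{(r!)^d}.
$$
Since $(fg)_r=\sum_j\binom rj^df_jg_{r-j}$, Proposition \ref{Lucas} gives $\Phi(fg)\equiv\Phi f\cdot\Phi g\pmod p$. Note also that $\Phi z=0$.

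\begin{lemma}\label{LeFrob}
Let $p\equiv1\pmod L$. Then $D,M\in{\cal H}_p$, and modulo $p$
$$
\Phi M\equiv M,\qquad \Phi D\equiv1\quad\text{if }d\ge2,\qquad \Phi D\equiv D\quad\text{if }d=1 .
$$
\end{lemma}

\begin{proof}
We have $\chi(pj)=\chi(j)$. So \eqref{Mac} and Proposition \ref{Lucas} give $A_{pr}\equiv A_r$, whence $\Phi M\equiv M$.

The trace of $K_\beta^k$ is the volume of the set of points $(x_j)_{j\in\mathbb Z/kL}$ of the unit cube such that $x_j<x_{j+1}$ when $\chi(j)=0$ and $x_j>x_{j+1}$ when $\chi(j)=1$. This set is a union of simplices of volume $1/(kL)!$, one for each admissible ordering of the coordinates. The shifts of indices by multiples of $L$ act freely on these orderings. Hence $\tr K_\beta^k=k\,m_k/(kL)!$ with an integer $m_k$, and
$$
D=\exp\Big(-\sum_{k\ge1}\frac{\lambda^k}k(\tr K_\beta^k)^d\Big)=\exp\sum_{r\ge1}f_r\frac{z^r}{(r!)^d},
$$
where $f_{kL}=\pm k^{d-1}m_k^d$ and $f_r=0$ for $L\nmid r$. By the exponential formula,
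$$
D_r=\sum_{\{E_1,\dots,E_s\}}\binom r{|E_1|,\dots,|E_s|}^{d-1}f_{|E_1|}\cdots f_{|E_s|},
$$
the sum being over unordered partitions of $\{1,\dots,r\}$. Thus $D\in{\cal H}_p$.

Let $d\ge2$ and let $r>0$ be divisible by $p$. If some $|E_i|$ is not divisible by $p$, then $p$ divides the multinomial coefficient. Otherwise $p$ divides $f_{|E_1|}$, because $p\mid kL$ implies $p\mid k$. So $\Phi D\equiv1$.

Now let $d=1$. Denote by $C$ the cyclic shift matrix, $C_{j,j+1}=1$ for $j\in\mathbb Z/L$, and put
$$
Y=e^{zC}-I,\qquad Y_{ij}=\sum_{r\ge1,\ r\equiv j-i}\frac{z^r}{r!},\qquad {\cal D}=\{j\in\mathbb Z/L:\ \chi(j)=1\}.
$$
From \eqref{TP} and $\tr T^{kL}=0$ we get
$$
(-1)^{kN}\tr K_\beta^k=\sum_E\frac{(-1)^s}{r_1!\cdots r_s!}.
$$
Here $E$ runs over the non-empty subsets of $\mathbb Z/kL$ on which $\chi=1$, $s=|E|$, and $r_1,\dots,r_s$ are the cyclic gaps of $E$. The coefficient of $z^{kL}$ in $\tr(Y_{\cal DD})^s$ is a sum over such sets of size $s$ with one marked element, taken up to shifts by multiples of $L$. So it equals $\frac sk\sum_{|E|=s}(r_1!\cdots r_s!)^{-1}$. Comparing logarithms, we obtain
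\begin{equation}\label{minor}
D=\det(I+Y_{\cal DD}).
\end{equation}
Since $\Phi Y_{ij}=Y_{ij}$, we conclude that $\Phi D\equiv D$.
\end{proof}

\begin{theorem}\label{ThMain}
Let $d\ge1$ and $a,b\in\mathbb R$, where $a\notin\{0,2\}$ and $(d,a)\ne(1,1)$. For words $\beta,\gamma$ of arbitrary lengths,
$$
{\bf B}_{\beta,a}\sim{\bf W}_{\gamma,b}\quad\Longleftrightarrow\quad\gamma=\beta^*\ \text{ and }\ b\in\{a,2-a\}.
$$
In particular, for every $d\ge2$ the relation ${\bf B}^{[\beta]}\sim\overline{{\bf W}^{[\gamma]}}$ holds if and only if $\gamma=\beta^*$.
\end{theorem}

\begin{proof}
Sufficiency is contained in Lemma \ref{LeDual}. For necessity put $\beta'=\gamma^*$, $\kappa=2a-a^2$ and $\kappa'=2b-b^2$. By assumption $\kappa\ne0$, and $\kappa\ne1$ if $d=1$. By Lemma \ref{LeDual} the words $\beta$ and $\beta'$ have the same length, and \eqref{det} gives
\begin{equation}\label{eq}
D\,\big((1-\kappa)z+\kappa M\big)=D'\,\big((1-\kappa')z+\kappa'M'\big).
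\end{equation}
We claim that $\kappa=\kappa'$ and $M=M'$.

Suppose first that $\kappa$ and $\kappa'$ are rational. Apply $\Phi$ to \eqref{eq} for a large prime $p\equiv1\pmod L$. By Lemma \ref{LeFrob} we obtain, modulo $p$,
$$
\kappa M\equiv\kappa'M'\quad\text{if }d\ge2,\qquad\qquad \kappa DM\equiv\kappa'D'M'\quad\text{if }d=1 .
$$
There are infinitely many such primes, so these congruences are equalities. The coefficient of $z$ gives $\kappa=\kappa'$. For $d\ge2$ it follows that $M=M'$. For $d=1$ we have $DM=D'M'$, and \eqref{eq} reduces to $(1-\kappa)z(D-D')=0$. Hence $D=D'$, and again $M=M'$.

In general, \eqref{eq} is a system of linear equations for $(\kappa,\kappa')$ with rational coefficients. So our solution is a limit of rational solutions, and these eventually satisfy the same restrictions on $\kappa$. The claim follows from the rational case.

The equality $\kappa=\kappa'$ means that $b\in\{a,2-a\}$. The equality $M=M'$ means that $A_r^d=(A'_r)^d$ for $r\equiv1\pmod L$. By \eqref{mom}, $A_r$ and $A_r'$ have the same sign, so they are equal. Lemma \ref{LeWord} gives $\beta=\beta'$.
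\end{proof}

\begin{rem}
Let $d\ge2$. Then the fields ${\bf B}^{[\beta]}$ are pairwise non-equivalent. Thus the statistics of $\omega^2$ type built from the $\beta$-integrated uniform empirical field have pairwise different limit laws. The identity ${\bf B}^{[\beta]}\sim\overline{{\bf W}^{[\beta]}}$ holds for exactly $2^{\lceil n/2\rceil}$ of the $2^n$ words of length $n$. For instance, ${\bf B}^{[01]}$ is equivalent to $\overline{{\bf W}^{[11]}}$ but not to $\overline{{\bf W}^{[01]}}$.
\end{rem}

\section{The integrated Brownian bridge}

For $d=a=1$ the statement must be modified. The Brownian bridge is invariant under time reversal, so $B^{[\beta]}\sim B^{[\bar\beta]}$. We can show that this is the only change for an infinite sequence of orders.

\begin{theorem}\label{ThOne}
Let $d=1$, and let $\beta$ have length $n$, where $n+1$ is a power of two. Then $B^{[\beta]}\sim\overline{W^{[\gamma]}}$ if and only if $\gamma^*\in\{\beta,\bar\beta\}$.
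\end{theorem}

\begin{proof}
By Lemma \ref{LeDual} it suffices to prove necessity for $n\ge1$. Put $\beta'=\gamma^*$. Then \eqref{det} gives $DM=D'M'$. By \eqref{Mac},
\begin{equation}\label{Mform}
M=Y_{01}-Y_{0{\cal D}}(I+Y_{\cal DD})^{-1}Y_{{\cal D}1}.
\end{equation}
Since $0\in{\cal D}$ and $1\notin{\cal D}$, this is the component with index $0$ of $(I+Y_{\cal DD})^{-1}Y_{{\cal D}1}$. By \eqref{minor} and Cramer's rule, $DM$ is the minor of $e^{zC}$ with rows ${\cal D}$ and columns ${\cal D}$, the column $0$ being replaced by the column $1$.

Replace $zC$ by $\sum t_gC^g$, where $g$ runs over the odd residues modulo $L$, and define $D(t)$, $M(t)$ by \eqref{minor}, \eqref{Mform}. Let $\omega=e^{2\pi i/L}$. Diagonalizing $C$ and using the Cauchy--Binet formula, we get
$$
D(t)M(t)=\sum_{E\subset\mathbb Z/L,\ |E|=N}\alpha_E\exp\Big(\sum_gt_g\sum_{j\in E}\omega^{gj}\Big)
$$
with constants $\alpha_E$. The equality $DM=D'M'$ says that the sums of $\alpha_E$ and of $\alpha'_E$ agree over the sets $E$ with any given value of $\sum_{j\in E}\omega^j$. As $L$ is a power of two, $\omega\mapsto\omega^g$ is a Galois automorphism for every odd $g$. So this value determines all the sums $\sum_{j\in E}\omega^{gj}$. Hence $D(t)M(t)=D'(t)M'(t)$ identically.

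Take an odd residue $g\ne1$, put $h=1-2g$, and suppose that $h\ne g$. A monomial $t_{g_1}\cdots t_{g_s}$ occurs in $D(t)$ only if $\sum g_i\equiv0\pmod L$. None of $g$, $h$, $2g$, $g+h$, $2g+h$ is zero, because $4\mid L$ and $g\ne1$. So $t_g^2t_h$ has the same coefficient in $D(t)M(t)$ as in $M(t)$. By \eqref{Mform}, twice this coefficient equals
\begin{multline*}
1-2\chi(g)-\chi(h)-\chi(2g)-2\chi(g+h)\\
+2\chi(g)\chi(2g)+2\chi(g)\chi(g+h)+2\chi(h)\chi(g+h)=2\big(\chi(g)-\chi(h)\big)^2-2 .
\end{multline*}
Here we used $\chi(2g)=1-\chi(h)$ and $\chi(g+h)=1-\chi(g)$. Consequently $\chi+\chi'\pmod2$ takes the same value at $g$ and at $1-2g$.

The map $g\mapsto1-2g$ preserves the set of odd residues different from $1$, and it multiplies $3g-1$ by $-2$. So every orbit reaches the unique solution of $3g\equiv1$. Therefore $\chi+\chi'\pmod 2$ is constant on this set, and by \eqref{chi} on all residues other than $0$ and $1$. This means that $\beta'\in\{\beta,\bar\beta\}$.
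\end{proof}

\section{Fields without pinning}

For $a\in\{0,2\}$ the fields in Theorem \ref{ThMain} are equivalent to integrated Brownian sheets; for $d=1$ these processes were studied in \cite{GHT}. Here the spectrum carries less information. The construction below is an operator version of the substitution which Billera, Thomas and van Willigenburg \cite{BTW} used to produce equal ribbon Schur functions.

For a word $u=u_1\dots u_m$ let $u^\dagger=\bar u_m\dots\bar u_1$.

\begin{theorem}\label{ThExotic}
Let $u$ be a word with $u_1=0$, and let $x_1,\dots,x_k\in\{0,1\}$. Define $\beta$ and $\beta'$ by concatenation:
$$
0\beta=(ux_1u^\dagger)\cdots(ux_ku^\dagger),\qquad 0\beta'=(u\bar x_1u^\dagger)\cdots(u\bar x_ku^\dagger).
$$
Then ${\bf W}^{[\beta]}\sim{\bf W}^{[\beta']}$ in every dimension.
\end{theorem}

\begin{proof}
Let $U=T_{u_m}\cdots T_{u_1}$, $H=U^*TU$ and $f=U^*1$. Then $K_\beta^j$ is a product of factors $H$ and $H^*$, and $K_{\beta'}^j$ is obtained from it by interchanging $H$ and $H^*$. Moreover, $H+H^*=\langle\cdot,f\rangle f$.

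Eliminating $H^*$, we write $\tr K_\beta^j$ as a polynomial in the numbers $\tr H^i$, $i\ge2$, and $\langle H^if,f\rangle$, $i\ge0$. The trace of $K_{\beta'}^j$ is the same polynomial in the corresponding numbers for $H^*$. These numbers are unchanged, since the space is real. So the positive operators $K_\beta$ and $K_{\beta'}$ have equal traces of all powers. Hence they are isospectral, and so are their tensor powers.
\end{proof}

\begin{rem}
The choice $u=0$, $(x_1,x_2,x_3)=(0,0,1)$ gives
$$
{\bf W}^{[01001011]}\sim{\bf W}^{[11011001]}.
$$
This does not follow from Proposition \ref{AB} and conjugation by $S$. Indeed, these operations preserve the cyclic sequence of lengths of runs of equal factors $T$, $T^*$ in $K_\beta$. For our two words the sequences are
$$
(2,1,2,1,1,2,2,1,1,2,1,2)\quad\text{and}\quad(1,2,1,2,2,1,1,2,2,1,2,1),
$$
and only the first contains the block $1,1,2,2,1,1$. By Theorem \ref{ThMain}, pinning destroys this equivalence for every $d\ge2$.
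\end{rem}

\section{Conditional and detrended processes of high order}

Let $d=1$ and $N=n+1$, and let ${\cal P}_n$ be the space of polynomials of degree at most $n$. For a subspace ${\cal F}\subset{\cal P}_n$ with orthogonal projector $P_{\cal F}$ we define the detrended and the conditional processes
$$
W_{\langle{\cal F}\rangle}=(I-P_{\cal F})W^{[0^n]},\qquad
\mathbb B_{\cal F}=\Big(W^{[0^n]}\ \Big|\ \int\limits_0^1f(1-t)\,dW(t)=0,\ \ f\in{\cal F}\Big).
$$
Since $W^{[0^m]}(1)=\int_0^1\frac{(1-t)^m}{m!}\,dW(t)$, this covers all homogeneous linear conditions on the values $W^{[0^m]}(1)$, $0\le m\le n$. The bridges of \cite{La} correspond to the spaces spanned by monomials. The equivalence for ${\cal F}={\cal G}={\cal P}_n$ in the next theorem is \cite[Theorem 5.1]{NN}. The necessity part amounts to recovering the boundary conditions at one endpoint from a single spectrum. For equations of fourth order this problem was studied in \cite{AGM}.

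\begin{theorem}\label{ThLachal}
For subspaces ${\cal F},{\cal G}\subset{\cal P}_n$ we have $\mathbb B_{\cal F}\sim W_{\langle{\cal G}\rangle}$ if and only if ${\cal F}={\cal G}$. In particular, the $2^{n+1}$ bridges of Lachal are pairwise non-equivalent.
\end{theorem}

\begin{proof}
The covariance operator of $\mathbb B_{\cal F}$ is $T^N(I-\Pi)T^{*N}$, where $\Pi=SP_{\cal F}S$. Conjugation by $S$ turns it into $T^{*N}(I-P_{\cal F})T^N$. By Proposition \ref{AB}, $\mathbb B_{\cal F}\sim W_{\langle{\cal F}\rangle}$. It remains to show that $\mathbb B_{\cal F}\sim\mathbb B_{{\cal F}'}$ implies ${\cal F}={\cal F}'$.

\smallskip
{\it Step 1: the determinant.} Let $K=T^{*N}T^N$ and $\lambda=-z^{2N}$, $z>0$. The Fredholm determinant of $\mathbb B_{\cal F}$ equals
\begin{equation}\label{detF}
\det(I-\lambda K)\cdot\det\big(\Pi(I-\lambda K)^{-1}|_{S{\cal F}}\big).
\end{equation}
Put $e_j(t)=(1-t)^{n-j}/(n-j)!$, $0\le j\le n$, and ${\cal M}_{ij}=\langle(I-\lambda K)^{-1}e_j,e_i\rangle$. Choose an orthogonal matrix $(F\ F_\perp)$ such that the columns of $F$ span the space of coordinate vectors of $S{\cal F}$ in the basis $(e_j)$. The second factor in \eqref{detF} is a non-zero constant times $\det(F^\top{\cal M}F)$.

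Let ${\cal S}$ be the space of complex solutions of $(-1)^Nu^{(2N)}=\lambda u$. Let ${\cal S}_0\subset{\cal S}$ be given by $u(0)=\dots=u^{(n)}(0)=0$. Define
$$
\Gamma_0u=\big(u^{(j)}(1)\big)_{j=0}^n,\qquad\Gamma_1u=\big((-1)^{n-j}u^{(2N-1-j)}(1)\big)_{j=0}^n,
$$
and $Uu=(F^\top\Gamma_0u,\ F_\perp^\top\Gamma_1u)$. The map $(\Gamma_0,\Gamma_1):{\cal S}\to\mathbb C^{2N}$ is bijective.

For $c\in\mathbb C^N$ the function $u=T^N(I-\lambda K)^{-1}\sum c_je_j$ satisfies $\Gamma_0u={\cal M}c$. It also satisfies $\int_0^1(u^{(N)}v^{(N)}-\lambda uv)=c\cdot\Gamma_0v$ for all $v$ in the range of $T^N$. Integration by parts gives $u\in{\cal S}_0$ and $\Gamma_1u=c$. Therefore, in any basis of ${\cal S}_0$,
\begin{equation}\label{detU}
\det(U|_{{\cal S}_0})=\pm\det(F^\top{\cal M}F)\,\det(\Gamma_1|_{{\cal S}_0}).
\end{equation}

\smallskip
{\it Step 2: exponentials.} Let $\zeta_1,\dots,\zeta_N$ be the roots of $(-1)^N\zeta^{2N}=-1$ with positive real part. The functions $\varphi_j^\pm(x)=e^{\pm\zeta_jz(x-1)}$ form a basis of ${\cal S}$. Let $\ell_i$ be the Lagrange interpolation polynomials with nodes $-\zeta_1,\dots,-\zeta_N$. Then ${\cal S}_0$ has the basis
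$$
\varphi_j^++\sum_iZ_{ij}\varphi_i^-,\qquad Z_{ij}=R_{ij}e^{-z(\zeta_i+\zeta_j)},\qquad R_{ij}=-\ell_i(\zeta_j).
$$
All $R_{ij}$ are non-zero, since $\zeta_j$ is not a node.

Let $U^\pm$ be the matrices with columns $U\varphi_j^\pm$. Their entries are polynomials in $z$. The matrix $U^+$ is invertible for $z>0$. Indeed, if $u$ is a combination of the $\varphi_j^+$ and $Uu=0$, then
$$
\int\limits_{-\infty}^1\big(|u^{(N)}|^2+z^{2N}|u|^2\big)\,dx=\Gamma_1u\cdot\overline{\Gamma_0u}=0 .
$$
Put $Q=(U^+)^{-1}U^-$, a rational matrix function of $z$. The kernel of $U$ has the basis $\varphi_j^--\sum_iQ_{ij}\varphi_i^+$.

By \eqref{detF} and \eqref{detU}, the functions $\det U^+\cdot\det(I+QZ)$ for ${\cal F}$ and for ${\cal F}'$ are proportional, with a non-zero constant factor. We have
\begin{equation}\label{expand}
\det(I+QZ)=\sum_{|E|=|J|}\det Q_{EJ}\,\det R_{JE}\,\exp\Big(-z\sum_{i\in E}\zeta_i-z\sum_{j\in J}\zeta_j\Big).
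\end{equation}
Distinct exponentials are linearly independent over the rational functions, and only $E=J=\emptyset$ gives the exponent zero. Comparing these terms and cancelling $\det U^+$, we find
\begin{equation}\label{QQ}
\det(I+QZ)=\det(I+Q'Z).
\end{equation}

\smallskip
{\it Step 3: symmetry.} Consider on ${\cal S}$ the non-degenerate bilinear form $[u,v]=\Gamma_1u\cdot\Gamma_0v-\Gamma_0u\cdot\Gamma_1v$. By Green's formula its value does not change if the derivatives are taken at another point instead of $1$. It follows that the form vanishes on ${\cal S}_0$, and that
$$
[\varphi_i^+,\varphi_j^+]=[\varphi_i^-,\varphi_j^-]=0,\qquad[\varphi_i^+,\varphi_j^-]=\delta_{ij}\nu_i,\quad\nu_i\ne0 .
$$
The form also vanishes on $\ker U$. Substituting the bases of these two subspaces, we get $\nu_iZ_{ij}=\nu_jZ_{ji}$ and $\nu_iQ_{ij}=\nu_jQ_{ji}$. Hence
\begin{equation}\label{symQ}
Q_{ij}R_{ji}=Q_{ji}R_{ij},
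\end{equation}
and the same holds for $Q'$.

\smallskip
{\it Step 4: the first differing exponent.} Suppose that $Q\ne Q'$. Among the pairs with $Q_{ij}\ne Q'_{ij}$ choose one with the least $\operatorname{Re}(\zeta_i+\zeta_j)$, and compare the coefficients of $e^{-z(\zeta_i+\zeta_j)}$ in \eqref{QQ}.

A term of \eqref{expand} with this exponent and $|E|\ge2$ involves only entries $Q_{kl}$ with $\operatorname{Re}(\zeta_k+\zeta_l)<\operatorname{Re}(\zeta_i+\zeta_j)$. So it is the same on both sides. A non-zero sum of two unit complex numbers determines the summands, so the terms with $|E|=1$ come only from the pairs $(i,j)$ and $(j,i)$. By \eqref{symQ} we obtain $(Q_{ij}-Q'_{ij})R_{ji}=0$, a contradiction.

Thus $Q=Q'$, and $\ker U=\ker U'$. Since $\Gamma_1(\ker U)$ is the complex span of the columns of $F$, we conclude that ${\cal F}={\cal F}'$.
\end{proof}

\section*{Concluding remarks}

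Theorem \ref{ThMain} settles the relation \eqref{main} for all fields of dimension $d\ge2$. We expect Theorem \ref{ThOne} to hold for every $n$, but we have not proved this. The obstacle is visible in Lemma \ref{LeFrob}: for $d=1$ the map $\Phi$ fixes both factors of $DM$ and does not separate them.

Two other questions remain open. One is the classification of fields with intermediate or repeated centerings, such as those in \cite[Theorems 4.3 and 4.5]{NN}. The other is whether Theorem \ref{ThExotic}, together with cyclic permutations and reflection, generates all equivalences between integrated Brownian sheets.

\end{document}
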